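# Community Recovery in a Dynamic Stochastic Block Model with Arbitrary Change Points: Sharp Thresholds and the Exact Minimax Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ networks on $m$ nodes drawn from a dynamic stochastic block model in which each node may change community at its own unknown time points. No stochastic model or spacing condition is imposed on these changes, and the networks may be arbitrarily sparse. We ask when the communities can be recovered, and how accurately.

For the first question we give an explicit threshold in the symmetric model. A polynomial time estimator attains it without knowing the dynamics, and low-degree polynomials fail below it. For two communities and one change point per node, the threshold is sharp for all estimators and every distribution of the change points. In the worst case this requires exactly three times the signal of the static model. We also obtain the sharp threshold for consistently estimating a common change point at which nodes are reallocated, in a regime left open by Bhattacharjee, Banerjee and Michailidis.

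For the second question we allow unknown connection probabilities with change points of their own. Let $\epsilon$ be the average fraction of nodes that move per step, and $D$ the Kullback–Leibler information that one network carries about one node. Consistent recovery is possible if and only if $D/\epsilon\to\infty$. If also $D=o(\log(D/\epsilon))$, the minimax misclassification rate is $(1+o(1))\,\epsilon\log(D/\epsilon)/(2D)$, and it is attained in polynomial time.

## 1. Introduction

The stochastic block model (SBM) of Holland et al. (1983) is the standard model for a network with communities, and its limits are well understood when the communities are static. Two symmetric communities can be recovered better than by chance exactly above the Kesten–Stigum threshold (Decelle et al., 2011; Massoulié, 2014; Mossel et al., 2015, 2018). For stronger signals the minimax misclassification rate is known and is attained in polynomial time (Zhang and Zhou, 2016; Gao et al., 2017).

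Much less is known for the dynamic SBM (DSBM), in which memberships evolve. For Markov memberships, a threshold was predicted by Ghasemian et al. (2016). Yang et al. (2024) derived its finite-horizon version for two communities and diverging degrees, subject to a convexity conjecture. Gong et al. (2026) found the threshold of a sparse multilayer model whose layers carry noisy copies of one labeling. For deterministic memberships, Pensky and Zhang (2019) and Keriven and Vaiter (2022) bounded the error of spectral clustering after smoothing in time; see also Lin and Lei (2024). Pensky (2019) obtained minimax rates for the edge probabilities. To our knowledge, neither a sharp threshold nor the minimax misclassification rate was known for deterministic evolving memberships.

A second line of work treats the evolution as a change point problem. Bhattacharjee et al. (2020) estimate a single change point common to all nodes. They need either a strong signal or a stringent condition on the clustering error, because pooling networks across an unknown change misspecifies the model. They leave open the regime where both conditions fail, and the case of multiple change points. Wang et al. (2021) locate several common change points under a spacing condition and a signal condition that is optimal up to logarithmic factors.

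Our objective is to determine the limits of the DSBM when change points are arbitrary and may differ from node to node. There are three contributions.

1. **Thresholds.** We identify the threshold for better-than-chance recovery (Theorem 3.1) and its worst-case value (Corollary 3.2 and Theorem 3.3). The lower bound holds for all estimators when there are two communities and one change point per node. In general it holds for low-degree polynomials.
2. **A common change point.** We find the exact threshold for its consistent estimation when nodes are reallocated between two communities (Theorem 3.4).
3. **Accuracy.** We find the minimax misclassification rate, with its constant, in a general DSBM with many change points (Theorem 4.1).

Several of our tools come from earlier work. Self-avoiding paths were used by Massoulié (2014) and Mossel et al. (2018). Hopkins and Steurer (2017) combined them with the color coding of Alon et al. (1995), and Gong et al. (2026) decorated them with layers. Our low-degree bound follows the dual approach of Schramm and Wein (2022) and Sohn and Wein (2025). Our second moment argument follows Banks et al. (2016) and Perry et al. (2018). Section 4 uses Grothendieck's inequality as in Guédon and Vershynin (2016), node-wise refinement as in Gao et al. (2017), and a penalty per change as in Yao (1988).

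Section 2 introduces the model. Sections 3 and 4 present the two procedures and their theoretical properties, and Section 5 compares them with earlier results. Section 6 concludes. All proofs are in Section 7.

## 2. The dynamic stochastic block model

Fix $K\ge2$. At time $t\in[n]$ the nodes carry labels $z_t:[m]\to[K]$, and $\Lambda_t$ is a symmetric $K\times K$ matrix. Put $P_{ij,t}=\Lambda_t(z_t(i),z_t(j))$, also for $i=j$. We observe symmetric matrices $A_1,\dots,A_n$ with zero diagonal and independent entries
$$A_{ij,t}\sim\text{Bernoulli}(P_{ij,t}),\qquad i<j,\quad t\le n.$$

The sequence $(z_t(i))_{t\le n}$ is the *trajectory* of node $i$. A *move* is a pair $(i,t)$ with $z_{t+1}(i)\ne z_t(i)$. With $d$ the Hamming distance, the misclassification rate is
$$\mathcal M(\hat z,z)=\frac1{mn}\sum_{t=1}^n\min_{\pi\in S_K}d(\hat z_t,\pi z_t).$$
It never exceeds $1-1/K$. An estimator achieves *weak recovery* if $\limsup E\mathcal M<1-1/K$, and it is *consistent* if $E\mathcal M\to0$.

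Limits are taken as $m\to\infty$, with $\log n\le m^{1/4}$. The constants $K$, $C_0$ and $c_0,\delta\in(0,1)$ are fixed. Other parameters may depend on $m$, and estimators may be randomized. For matrices, $\|\cdot\|$ is the operator norm and $\circ$ is the entrywise product.

## 3. Thresholds for weak recovery

This section concerns the symmetric model.

**(SYM)** Every $\Lambda_t$ has diagonal entries $p$ and off-diagonal entries $q\ne p$. These are known, with $c_0\le p/q\le1/c_0$ and $p,q\le1-c_0$.

We call $z$ *balanced* if every community size is within $m^{3/4}$ of $m/K$ at all times. Define
$$\bar p=q+\frac{p-q}K,\qquad \lambda=\frac{m(p-q)^2}{K^2\bar p(1-\bar p)},\qquad g_{ij,t}=K\,\mathbf 1\{z_t(i)=z_t(j)\}-1 .$$
The Kesten–Stigum threshold of a single network is $\lambda=1$. The dynamics enter through
$$r(s,t)=1-\frac K{K-1}\,\frac{d(z_s,z_t)}m,\qquad \Psi=\lambda\,\|r\circ r\| .$$

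Lower bounds are stated for random trajectories.

**(IID)** The trajectories are independent, with a common law that is invariant under permutations of $[K]$. In this case $r$ is replaced by its expectation in the definition of $\Psi$.

Under (IID), Hoeffding's inequality shows that $z$ is balanced with probability tending to one. It also shows that the two versions of $\Psi$ differ by $o_P(1)$ when $n\lambda=O(1)$.

We say that *low-degree polynomials fail* if, for every $t$ and every polynomial $f$ of degree at most $m^{1/13}$ in the observations,
$$\big(E[f(A)\,g_{12,t}]\big)^2\le \frac Cm\,E f(A)^2 .\tag{3.1}$$
This is a standard form of evidence for computational hardness.

### 3.1 The estimator

Put $W_{ij,t}=(p-q)(A_{ij,t}-\bar p)/(K\bar p(1-\bar p))$ for $i\neq j$. Let $\vartheta=(1+\delta/2)/(1+3\delta/4)$, and let $\ell$ be the smallest odd integer with $\vartheta^\ell\le1/m$. For a symmetric kernel $k:[n]^2\to[-1,1]$ and a function $\phi:[n]\to[-1,1]$, define $M=M(k,\phi)$ by
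$$M_{ij}=\sum_{\substack{v_0=i,\,v_1,\dots,v_\ell=j\\ \text{distinct}}}\ \sum_{t_1,\dots,t_\ell}\phi(t_1)\phi(t_\ell)\prod_{l=1}^{\ell-1}k(t_l,t_{l+1})\prod_{l=1}^{\ell}W_{v_{l-1}v_l,\,t_l}.\tag{3.2}$$

For a large constant $Q$, divide $[n]$ into $\min(n,Q)$ intervals whose lengths differ by at most one. Let $\mathcal K$ be the set of kernels that are constant on products of these intervals and take values in $Q^{-1}\mathbb Z$. Its size is bounded.

**Algorithm I.** Draw $k$ uniformly from $\mathcal K$. Then, for each $t$:

1. Compute $M=M(k,k(t,\cdot))$.
2. Draw a column of $M$ with probability proportional to its squared norm, and rescale it to a vector $u$ of norm $\sqrt m$. If $M=0$, take $u=0$.
3. Draw $\theta\sim\mathcal N(0,1)$. Set $\hat z_t(i)=1$ if $u_i>\theta$, and $\hat z_t(i)=2$ otherwise.

*Computational complexity.* The entries of $M$ are polynomials of degree $O(\log m)$. In Step 1 we use the approximation of Lemma 7.1, which takes time polynomial in $m$ and $n$.

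### 3.2 Theoretical properties

**Theorem 3.1 (Threshold for arbitrary dynamics).** *Suppose (SYM) holds and $n\lambda\le C_0$.*

*(a) There is $c>0$ such that, for large $m$, Algorithm I satisfies $E\mathcal M\le1-1/K-c$ for every balanced $z$ with at most $C_0m$ moves and $\Psi\ge1+\delta$.*

*(b) Under (IID) with $\Psi\le1-\delta$, low-degree polynomials fail.*

*(c) In the setting of (b), suppose $K=2$ and each trajectory has at most one move. Then every estimator has $E\mathcal M\ge1/2-o(1)$.*

Parts (a) and (c) give the exact threshold for every distribution of node-wise change points. The least favorable distribution is the uniform one.

**Corollary 3.2 (One change point per node).** *Suppose (SYM) holds, $K=2$, $n\to\infty$ and $n\lambda\to\lambda^*<\infty$. Consider all balanced $z$ in which each node moves at most once. If $\lambda^*>3$, weak recovery is possible uniformly over this class, in polynomial time. If $\lambda^*<3$, no estimator achieves it uniformly.*

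We now let each node move many times. For $0<\epsilon\le(K-1)/K$, let $\mathcal Z(\epsilon)$ be the set of balanced $z$ with at most $\epsilon mn$ moves. Put
$$\Gamma(\epsilon)=\sum_{u\in\mathbb Z}\Big(1-\frac{K\epsilon}{K-1}|u|\Big)_+^2 .$$

**Theorem 3.3 (Many change points per node).** *Suppose (SYM) holds and $\epsilon n\to\infty$.*

*(a) If $\lambda\Gamma(\epsilon)\ge1+\delta$, a polynomial time estimator achieves weak recovery uniformly over $\mathcal Z(\epsilon)$.*

*(b) If $\lambda\Gamma(\epsilon)\le1-\delta$, there is a law satisfying (IID) under which $P(z\in\mathcal Z(\epsilon))\to1$ and low-degree polynomials fail.*

As $\epsilon\to0$, this threshold becomes $\lambda\sim 3K\epsilon/(2K-2)$.

### 3.3 A common change point

Let $K=2$, $n\to\infty$ and $n\lambda\to\lambda^*\in(0,\infty)$, and fix $\tau,\alpha\in(0,1)$. Suppose a fraction $\alpha+o(1)$ of the nodes moves at time $\lfloor n\tau\rfloor$ and there are no other moves. Then $\Psi$ converges to
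$$\psi(\tau)=\frac{\lambda^*}2\Big(1+\sqrt{(1-2\tau)^2+4\tau(1-\tau)(1-2\alpha)^4}\Big).$$

**Theorem 3.4 (Threshold for estimating the change point).** *Suppose (SYM) holds.*

*(a) There is a polynomial time estimator, depending only on $p,q,\delta$, such that $\hat\tau\to\tau$ in probability whenever $z$ is balanced and $\psi(\tau)\geq1+\delta$.*

*(b) Let the initial labels be independent and uniform, and let each node move independently with probability $\alpha$. If $\psi<1$ on an open interval, no estimator is consistent at every $\tau$ in that interval.*

## 4. A three-step procedure with the exact minimax risk

We now drop (SYM). The matrices $\Lambda_t$ are unknown. Labels may be unused, so the number of communities may vary over time. Write $\mathrm{kl}(x,y)$ for the Kullback–Leibler divergence between Bernoulli laws, and put
$$\mathcal D(z_t,\Lambda_t)=\min_{a\ne b}\sum_{j=1}^m\mathrm{kl}\big(\Lambda_t(a,z_t(j)),\Lambda_t(b,z_t(j))\big).$$
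The minimum is over ordered pairs of nonempty communities, and is $+\infty$ if there is only one.

Let $1/n\le\epsilon\le1$, and let $\rho,\kappa,D>0$ satisfy
$$\kappa\le\rho/c_0,\qquad \rho+\kappa\le1-c_0,\qquad c_0\le \frac{D\rho}{m\kappa^2}\le \frac1{c_0}.\tag{4.1}$$
The class $\Theta$ consists of all sequences $(z_t,\Lambda_t)$ with the following properties.

**(R1)** At all times, every nonempty community has at least $c_0m$ nodes.

**(R2)** All entries of all $\Lambda_t$ lie in $[\rho,\rho+\kappa]$.

**(R3)** $\mathcal D(z_t,\Lambda_t)\ge D$ for all $t$.

**(R4)** There are at most $\epsilon n$ *global change points*, at which $(z_t,\Lambda_t)$ may change arbitrarily. At all other times $\Lambda_{t+1}=\Lambda_t$, and the total number of moves at those times is at most $\epsilon mn$.

Global change points cover reallocation, changes in connectivity, merging and splitting. There is no lower bound on $\rho$ or on the spacing of changes, and $\Lambda_t$ may be singular. For the lower bounds we need the class to be nondegenerate.

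**(ND)** Some pair $(z^0,\Lambda^0)$ with at least two communities satisfies (R2), has community sizes at least $2c_0m$, and has $\mathcal D(z^0,\Lambda^0)\ge2D$.

The procedure uses only the parameters of the class. When $D/\epsilon$ is large, set
$$L=\log(D/\epsilon),\qquad\gamma=L^{-1/16},\qquad\Delta=\lceil\gamma^{-10}/D\rceil,\qquad\beta=\frac L{2(1-\gamma)} .$$
Divide time into *windows* of $\Delta$ consecutive points, and label the fewer than $\Delta$ remaining time points arbitrarily. Let $\mathcal C$ be the convex set of matrices with entries $\rho+\langle a_i,b_j\rangle$, where $a_i,b_j$ are vectors of squared norm at most $K\kappa$.

**Algorithm II.**

**Step 1 (Pilot estimates).** Assign each triple $(i<j,t)$ to a pilot sample independently with probability $\gamma$. For each window $w$, let $B_w$ be the sum over $w$ of the pilot adjacency matrices, divided by $\gamma\Delta$, with its diagonal set to $\rho$. Let $\tilde P_w$ be the Frobenius projection of $B_w$ onto $\mathcal C$.

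**Step 2 (Segments).** The first window starts a *segment* and is its *anchor*. Each later window $w$ joins the current segment if $\|\tilde P_w-\tilde P_{\rm anchor}\|_F\le3\gamma^2m\kappa$. Otherwise it becomes the anchor of a new segment.

In each segment, cluster the rows of $\tilde P_{\rm anchor}$ as follows, with $\varrho=c_0\kappa\sqrt m/10$. While some unassigned row has at least $c_0m/2$ unassigned rows within distance $2\varrho$, form a cluster from all unassigned rows within $4\varrho$ of it. Stop after at most $K$ clusters, and put the remaining rows in cluster 1. Call the result $\tilde z$. Let $\tilde\Lambda$ consist of the block averages of $\tilde P_{\rm anchor}$, truncated to $[\rho,\rho+\kappa]$.

**Step 3 (Node-wise change points).** Let $X_{iw}(a)$ be the log-likelihood of the non-pilot entries $A_{ij,t}$, $t\in w$, $j\ne i$, under the probabilities $\tilde\Lambda(a,\tilde z(j))$. In each segment, give node $i$ the sequence of cluster labels $(\hat y_w)$ that maximizes
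$$\sum_wX_{iw}(\hat y_w)-\beta\,\#\{w:\hat y_{w+1}\ne\hat y_w\}.\tag{4.2}$$

*Computational complexity.* Step 1 solves one semidefinite program per window. Step 3 takes $O(m^2n)$ operations, using dynamic programming for (4.2).

**Theorem 4.1 (Exact minimax risk).**

*(a) There is $C=C(K,c_0)$ such that, whenever $m\ge C$ and $L\ge C$, Algorithm II satisfies*
$$\sup_\Theta E\mathcal M\le\big(1+CL^{-1/16}\big)\frac{\epsilon L}{2D}.$$

*(b) Suppose (ND) holds, $D/\epsilon\to\infty$ and $D=o(\log(D/\epsilon))$. Then*
$$\inf_{\hat z}\sup_\Theta E\mathcal M=(1+o(1))\,\frac{\epsilon}{2D}\log\frac D\epsilon .$$

*(c) Under (ND), an estimator that is uniformly consistent over $\Theta$ exists if and only if $D/\epsilon\to\infty$.*

**Remark 4.2.** The risk comes from short visits to another community. A visit uses two moves and goes unnoticed if it lasts less than about $L/D$ steps. Global change points contribute only lower-order terms. Errors of order $\epsilon\log(1/\epsilon)$ are familiar from the filtering of a slowly switching Markov chain (Khasminskii and Zeitouni, 1996).

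## 5. Comparison with earlier results

**(A) A common change point.** In Theorem 3.4 the quantity $\mathsf S=n\|P_1-P_n\|_F^2/\max(p,q)$ is of order $m$. The condition SNR-DSBM of Bhattacharjee et al. (2020), namely $\mathsf S\to\infty$, therefore holds. Their condition SNR-ER requires $\mathsf S\gg m^2$ and their clustering condition (A1) requires $\lambda\to\infty$, so both fail. This is the regime they leave open.

For general changes, Wang et al. (2021) place the boundary between a small multiple of $m$ and $m\log^{2+\xi}n$, for any $\xi>0$. For reallocation between two communities, Theorem 3.4 gives it exactly. When $\tau$ is known, $\psi=1$ corresponds to the two-layer recovery threshold of Gong et al. (2026).

For two communities, the worst-case value of $n\lambda$ needed for weak recovery is thus 1 without changes, 2 with one common change point, and 3 with one change point per node.

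**(B) Markov memberships.** If $r(s,t)=\eta^{|s-t|}$, then $\Psi$ approaches $\lambda(1+\eta^2)/(1-\eta^2)$ on long windows. Applying Theorem 3.1(a) on such windows proves the algorithmic half of the prediction of Ghasemian et al. (2016), for every fixed $K$ and any sparsity. For small $\epsilon$ their threshold is $\lambda\sim K\epsilon/(K-1)$. Theorem 3.3 shows that other dynamics with the same number of moves raise the low-degree threshold by the factor $3/2$.

**(C) Smoothed spectral clustering.** Take balanced communities and $p=a/m$, $q=b/m$ with fixed $a>b>0$. Keriven and Vaiter (2022) obtain an error $O(\sqrt\epsilon)$ at each time, using only past networks. They assume $\epsilon\lesssim\log^{-2}m$ and at most $\epsilon m$ moves at every step.

Theorem 4.1 bounds only the total number of moves and applies however slowly $\epsilon\to0$. It gives the time-averaged error
$$(1+o(1))\,\frac{K\,\epsilon\log(1/\epsilon)}{2(a-b)\log(a/b)} .$$
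In contrast with the static model, the minimax risk is polynomial in the signal, and the relevant divergence is Kullback–Leibler instead of Rényi.

## 6. Concluding Remarks

We have obtained thresholds and an exact minimax risk for the DSBM with no model for when the nodes move. Three questions remain open.

1. The lower bound in Theorem 3.3 concerns low-degree polynomials only. For $K=2$ and $\epsilon\to0$, redraw all labels independently at intervals slightly longer than $1/(2\epsilon)$. Theorem 3.1(c) then shows that every estimator fails when $\lambda\le(2-\delta)\epsilon$. The information-theoretic constant therefore lies in $[2,3]$, and we do not determine it.
2. Theorem 4.1(b) does not cover networks so informative that $D\gtrsim\log(1/\epsilon)$.
3. Both algorithms use the parameters of their classes and were designed for the proofs. Adaptive and practical versions would be valuable.

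## 7. Proofs and Other Technical Material

Below, $c$ and $C$ are positive constants that may change from line to line and depend only on fixed constants.

### 7.1 Moments of the path statistic

Choose $e_1,\dots,e_K\in\mathbb R^{K-1}$ with $\langle e_a,e_b\rangle=K\mathbf 1\{a=b\}-1$. Then $\sum_ae_a=0$ and $\sum_ae_ae_a^\top=KI$. Put $x_{it}=e_{z_t(i)}$, so that $g_{ij,t}=\langle x_{it},x_{jt}\rangle$, and let $G_t=(g_{ij,t})_{i,j}$. Given $z$,
$$EW_{ij,t}=\frac\lambda m g_{ij,t},\qquad \operatorname{Var}W_{ij,t}=\frac\lambda mV_{ij,t},\qquad V_{ij,t}=\frac{P_{ij,t}(1-P_{ij,t})}{\bar p(1-\bar p)}=\upsilon_0+\upsilon_1g_{ij,t}.\tag{7.1}$$
Here $\upsilon_0=1-(K-1)\lambda/m$. Since $V\ge0$ for both values of $g$, we have $|\upsilon_1|\le\upsilon_0\le1$.

Let $R(s,t)=m^{-1}\sum_ix_{is}x_{it}^\top$, and let $N$ be the symmetric block matrix with blocks $N(s,t)=\lambda k(s,t)R(s,t)$. Define
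$$\mu=\|N\|,\qquad\nu=\lambda\|k\circ k\|,\qquad\Phi_t=\lambda\sum_{s,s'}\phi(s)\phi(s')\operatorname{tr}\big[R(t,s)N^{\ell-1}(s,s')R(s',t)\big].$$

**Lemma 7.1.** *Suppose $z$ is balanced, $n\lambda\le C_0$, $\mu\ge1$ and $\nu\le\vartheta\mu^2$. Then, uniformly,*
$$E\|M\|_F^2\le C\mu^{2\ell},\qquad E\big(\langle M,G_t\rangle-m\Phi_t\big)^2=o(m^2\mu^{2\ell}).\tag{7.2}$$
*The same bounds hold for a randomized approximation of $M$ that is computable in polynomial time.*

**Proof.** *Step 1: sums along chains.* Consider a chain of $h\le\ell$ edges with fixed end nodes $i,j$ and times $t_1,\dots,t_h$. Its interior nodes range freely over $[m]$.

A *single chain* has a factor $\lambda g/m$ on each edge and a factor $k(t_l,t_{l+1})$ at each interior node. Summing over the interior nodes and the interior times gives $(\lambda/m)\,x_{it_1}^\top N^{h-1}(t_1,t_h)\,x_{jt_h}$. For $h\ge2$ we have $\|N^{h-1}\|_F\le\|N\|_F\,\mu^{h-2}$, and $\|N\|_F\le Kn\lambda$. By Cauchy–Schwarz, the sum of the absolute values over the end times is at most
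$$C\mu^h/m.\tag{7.3}$$
For $h=1$ this bound is immediate.

A *double chain* has factors $\lambda V/m$ and $k^2$ instead. With $\tilde x=(1,x)$ we can write $V_{ij,t}=\tilde x_{it}^\top\operatorname{diag}(\upsilon_0,\upsilon_1,\dots,\upsilon_1)\tilde x_{jt}$. Balance and Cauchy–Schwarz give $\|m^{-1}\sum_i\tilde x_{is}\tilde x_{it}^\top\|\le1+Km^{-1/4}$. So the sum of $\prod V$ over the interior nodes is at most $2Km^{h-1}$. Summing also over all times gives at most
$$\frac{2K\lambda}m\,\mathbf 1^\top(\lambda k\circ k)^{h-1}\mathbf 1\le\frac Cm(\vartheta\mu^2)^h.\tag{7.4}$$

*Step 2: expansion of the second moment.* The quantity $E\|M\|_F^2$ is a sum over pairs of timed paths with the same endpoints. A variable that occurs in both paths contributes its squared mean plus its variance. Expand these sums, and let $F$ be the set of common variables for which the variance is chosen.

Record the positions and orientations of $F$ in the two paths, and call this record a *pattern*. Since both paths are self-avoiding, $F$ is a union of vertex-disjoint common subpaths. Glue two abstract paths along $F$ and at their endpoints. This gives a graph $H_F$ in which each path is embedded. Let $\chi$ be its number of vertices minus its number of edges.

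If $F$ is the whole path, then $\chi=1$. Otherwise $F$ consists of an initial subpath of length $f_0\ge0$, a final subpath of length $f_1\ge0$ and $j\ge0$ inner subpaths, and $\chi=-j$. At most $(2\ell^3)^j$ patterns have given $(f_0,f_1,j)$.

For a fixed pattern, we sum over all times on the edges of $H_F$ and all node assignments that are injective on each path. To remove the injectivity constraint, use
$$\mathbf 1\{v_0,\dots,v_\ell\text{ distinct}\}=\det\big(\mathbf 1\{v_a=v_b\}\big)=\sum_{\pi\in S_{\ell+1}}\operatorname{sgn}(\pi)\,\mathbf 1\{v\circ\pi=v\}.$$
Let $|\pi|$ be the least number of transpositions with product $\pi$. At most $(\ell+1)^{2i}$ permutations have $|\pi|=i$, and each moves at most $2i$ points.

Fix permutations $\pi,\pi'$ for the two paths. Mark the ends of the paths, the ends of the subpaths of $F$, and the vertices moved by $\pi$ or $\pi'$. Suppose $b$ vertices are marked. They cut $H_F$ into $b-\chi\le C(1+j+|\pi|+|\pi'|)$ chains. Each chain is single or double, and its interior nodes are unconstrained. The marked vertices admit at most $m^{b-\max(|\pi|,|\pi'|)}$ assignments, and the weights $k$ and $\phi$ at them are bounded by one. By (7.3) and (7.4), the term indexed by $(F,\pi,\pi')$ has absolute value at most
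$$C^{1+j+|\pi|+|\pi'|}\;m^{\chi-(|\pi|+|\pi'|)/2}\;\mu^{2\ell}\,\vartheta^{|F|}.$$
Since $\ell=O(\log m)$, summing over $\pi,\pi'$ costs a factor $1+o(1)$. Hence
$$E\|M\|_F^2\le C\mu^{2\ell}\Big[m\vartheta^\ell+\sum_{f_0,f_1\ge0}\vartheta^{f_0+f_1}\sum_{j\ge0}(C\ell^3/m)^j\Big]\le C\mu^{2\ell}.$$

*Step 3: the inner product.* For $E\langle M,G_t\rangle$, apply the same expansion to one path. The extra factor $g_{v_0v_\ell,t}$ is bounded and involves only marked vertices. The identity permutation contributes exactly $m\Phi_t$, and the others contribute $O(\ell^2\mu^\ell)$ in total.

For the variance, the endpoints of the two paths are not glued and only $F\ne\emptyset$ contributes. A pattern with $j\ge1$ subpaths has $\chi=2-j$. The variance is therefore at most $C\ell^3m\mu^{2\ell}$. This proves (7.2).

*Step 4: computation.* Color the nodes independently and uniformly with $\ell+1$ colors. Restrict (3.2) to paths whose nodes have distinct colors. Divide by the probability of this event, which is at least $e^{-\ell-1}$. The result $M'$ has conditional mean $M$ given the data. It can be computed in time $2^\ell\,\mathrm{poly}(m,n)$ by dynamic programming over the first node, the current node, the current time and the set of colors used.

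In the expansion of Step 2, bound every edge factor by $K\lambda/m$. This gives $E\|M'\|_F^2\le C^\ell\sum_Fm^\chi\le m^C$. An average over $m^{C+1}$ independent colorings thus has mean squared Frobenius distance at most $1/m$ from $M$, which preserves (7.2). ∎

**Lemma 7.2.** *Under the assumptions of Theorem 3.1(a), and for $Q$ large enough, some $k\in\mathcal K$ has $\mu\ge1$ and $\nu\le\vartheta\mu^2$.*

**Proof.** Let $s^-$ be the first point of the interval containing $s$. Let $k(s,t)$ be $r(s^-,t^-)$ rounded to $Q^{-1}\mathbb Z$. Since $\sum_sd(z_s,z_{s^-})\le(2n/Q)C_0m$, we have $\sum_{s,t}|k(s,t)-r(s,t)|\le Cn^2/Q$. Hence $\lambda\|k-r\|_F\le C/\sqrt Q$. For large $Q$, both $\lambda\|k\circ r\|$ and $\nu$ are within $\delta/4$ of $\Psi$.

Next, $\operatorname{tr}R(s,t)=(K-1)r(s,t)$. Average the quadratic form of $N$ at $u\otimes e$ over an orthonormal basis of vectors $e$. This shows that $\mu\ge\lambda\|k\circ r\|$. Therefore $\mu\ge1+3\delta/4$ and $\nu\le\mu+\delta/2\le\mu(1+\delta/2)\le\vartheta\mu^2$. ∎

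### 7.2 Proof of Theorem 3.1(a)

The kernel of Lemma 7.2 is drawn with probability at least $c$, and $\mathcal M\le1-1/K$ always. So it suffices to analyze this kernel. Let $t$ be uniform on $[n]$, and let $X$ have rows $x_{it}$, so that $G_t=XX^\top$.

For $\phi=k(t,\cdot)$ we have $\Phi_t=\lambda^{-1}\operatorname{tr}N^{\ell+1}(t,t)$. Since $\ell+1$ is even, $E\Phi_t\ge\mu^{\ell+1}/(n\lambda)$. Lemma 7.1 gives
$$cm\mu^\ell\le E\langle M,XX^\top\rangle\le\sqrt{Km}\,E\|X^\top M\|_F\le C\sqrt m\,\mu^\ell\Big(E\frac{\|X^\top M\|_F^2}{\|M\|_F^2}\Big)^{1/2}.$$
The last expectation equals $E\|X^\top u\|^2/m$. As $\|X^\top u\|\le\sqrt K\,m$, it follows that $E\|X^\top u\|\ge cm$.

Truncating the entries of $u$ to $[-B,B]$ changes $X^\top u$ by at most $\sqrt K\,m/B$. The truncated entries equal $\int_{-B}^B\mathbf 1\{u_i>\theta\}\,d\theta-B$, and $\|\sum_ix_{it}\|=o(m)$. Taking $B$ to be a large constant, we find that $S=\{i:u_i>\theta\}$ satisfies $E\|\sum_{i\in S}x_{it}\|\ge cm$.

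Let $s_a$ be the number of nodes of community $a$ in $S$. Since $\sum_ae_a=0$, we get $E(\max_as_a-\min_as_a)\ge cm$. Match $S$ with a maximizing community and its complement with a different, minimizing one. This classifies at least $m/K-m^{3/4}+\max_as_a-\min_as_a$ nodes correctly. ∎

### 7.3 Proof of Theorem 3.1(b)

By invariance, $Ex_{it}=0$ and $Ex_{is}x_{it}^\top=r(s,t)I$. Also $\lambda\le\Psi<1$, and $c\le V\le C$ by (SYM). View a set $\alpha$ of timed edges as a multigraph on the nodes it touches. Write $W_\alpha,g_\alpha,V_\alpha$ for products over $\alpha$, and put $g_*=g_{12,t}$.

*Step 1: a dual function.* Define numbers $u_\alpha$ recursively by
$$\sum_{\alpha'\subseteq\alpha}u_{\alpha'}\,E[V_{\alpha'}\,g_{\alpha\setminus\alpha'}]=E[g_*g_\alpha],\tag{7.5}$$
and put
$$U=\sum_{|\alpha|\le m^{1/13}}u_\alpha\prod_{e\in\alpha}\big(W_e-E[W_e\mid z]\big).$$
By (7.1) and (7.5), $E[UW_\alpha]=E[g_*W_\alpha]$ whenever $|\alpha|\le m^{1/13}$. These $W_\alpha$ span the polynomials under consideration, so $E[fg_*]=E[fU]$. By Cauchy–Schwarz and conditional orthogonality, it suffices to prove
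$$EU^2=\sum_{|\alpha|\le m^{1/13}}u_\alpha^2\,(\lambda/m)^{|\alpha|}\,EV_\alpha\le C/m.\tag{7.6}$$

*Step 2: vanishing coefficients.* Call $\alpha$ *admissible* if it is connected, contains nodes 1 and 2, and has no other vertex of degree one. We show by induction on $|\alpha|$ that $u_\alpha=0$ for all other $\alpha$.

- Suppose 1 and 2 are not joined in $\alpha$. Apply one uniform label permutation to the trajectories of node 1 and its component. This preserves the law and $g_\alpha$, and averages $g_*$ to zero. So the right side of (7.5) vanishes. No subset of $\alpha$ is admissible, so $u_\alpha=0$.
- Suppose 1 and 2 lie in a component $\alpha_0\ne\alpha$. Every admissible subset lies in $\alpha_0$. Multiplying (7.5) for $\alpha_0$ by $Eg_{\alpha\setminus\alpha_0}$ shows that these subsets already give the right side of (7.5) for $\alpha$. So $u_\alpha=0$.
- Suppose a vertex other than 1 and 2 has degree one. Its edge belongs to no admissible subset. Integrating its trajectory makes the right side, and every term from an admissible subset, vanish. So $u_\alpha=0$.

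*Step 3: size of the coefficients.* Let $\alpha$ be admissible. Its *core* consists of 1, 2 and the $b$ other vertices of degree at least three. The core cuts $\alpha$ into $J$ chains, which may be closed. Counting degrees gives $2J\ge3b+2$. Every admissible subset of $\alpha$ is a union of these chains.

For a chain with times $t_1,\dots,t_h$, put $\omega=\prod_{l<h}r(t_l,t_{l+1})$. Given the core trajectories, distinct chains are independent. The product of the $g$'s along a chain has conditional mean at most $K|\omega|$ in absolute value. The product of the $V$'s has conditional mean in $[c,C]$. To see this, bound its last factor and integrate the interior vertices one at a time, which gives $\upsilon_0^{h-1}\in[1/2,1]$.

Consequently, for unions of chains $\alpha''\subseteq\alpha'$,
$$|E[V_{\alpha''}g_{\alpha'\setminus\alpha''}]|\le EV_{\alpha'}\prod_{\text{chains in }\alpha'\setminus\alpha''}C|\omega|,\qquad |E[g_*g_{\alpha'}]|\le K\,EV_{\alpha'}\prod_{\text{chains in }\alpha'}C|\omega| .$$
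Induction in (7.5) over unions of chains gives $|u_\alpha|\le Ka_J\prod C|\omega|$, where $a_J=1+\sum_{i=1}^{J-1}\binom Jia_i$. The number $a_J$ counts the ordered partitions of a set of size $J$, so $a_J\le J^J$. Also $EV_\alpha\le C^J$.

*Step 4: summation.* For one chain with given ends, sum $(\lambda/m)^h\omega^2$ over its length, interior nodes and times. The result is at most
$$\frac\lambda m\sum_{h\ge1}\mathbf 1^\top(\lambda r\circ r)^{h-1}\mathbf 1\le\frac{n\lambda}{m\delta}.$$
There are at most $m^b(b+2)^{2J}$ choices of the core and the ends of the chains. Since $b\le(2J-2)/3$,
$$EU^2\le\frac1m\sum_{1\le J\le m^{1/13}}(CJ^4)^J\,m^{-(J-1)/3}\le\frac Cm .\qquad∎$$

### 7.4 Proofs of Theorem 3.1(c) and Corollary 3.2

**Lemma 7.3.** *If $K=2$ and each trajectory has at most one move, then $\Psi\ge n\lambda/3$.*

**Proof.** Let $F(t)$ be the proportion of nodes that have moved by time $t$, or its expectation under (IID). Then $r(s,t)=1-2|F(s)-F(t)|$. For $|u|\le1$,
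$$(1-2|u|)^2=\frac13+\frac4{\pi^2}\sum_{j\ge1}\frac{\cos2\pi ju}{j^2}.$$
Each cosine is a positive semidefinite kernel, so $\mathbf 1^\top(r\circ r)\mathbf 1\ge n^2/3$. ∎

The constant $1/3$ is exactly what the following bound needs. Let $Z$ be symmetric with $|Z|\le B$, and put $s=\max(EZ^2,B^2/3)$. Then $EZ^{2j}\le3^{j-1}s^j\le(2j-1)!!\,s^j$ for $j\geq1$, and so
$$Ee^Z\le e^{s/2}.\tag{7.7}$$

**Proof of Theorem 3.1(c).** Here $x_{it}\in\{\pm1\}$. Let $\mathbb P_0$ be the law under which all edges are independent Bernoulli$(\bar p)$. Given $x$, the likelihood ratio with respect to $\mathbb P_0$ is $\mathcal L_x=\prod_{t,\,i<j}(1+x_{it}x_{jt}W_{ij,t})$. For an independent copy $x'$, put $\xi_{it}=x_{it}x'_{it}$ and $Y=(2m)^{-1}\sum_t(\sum_i\xi_{it})^2$. Then
$$0\le\Pi:=E_0[\mathcal L_x\mathcal L_{x'}]=\prod_{t,\,i<j}\Big(1+\frac\lambda m\xi_{it}\xi_{jt}\Big)\le e^{\lambda Y}.$$
The vectors $\xi_i\in\{\pm1\}^n$ are independent and symmetric, with covariance $\Sigma=r\circ r$. Each has at most two sign changes.

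Put $\lambda'=\lambda/(1-\delta/2)$. Then $\lambda'\|\Sigma\|\le1-\delta/2$, and Lemma 7.3 gives $n\lambda'\le3(1-\delta/2)$. Let $\zeta\sim\mathcal N(0,I_n)$, and let $B(\zeta)$ be the maximum of $|\langle\zeta,\xi\rangle|$ over sign sequences with at most two changes. By (7.7),
$$Ee^{\lambda'Y}=E_\zeta\Big(E_\xi e^{\sqrt{\lambda'/m}\,\langle\zeta,\xi_1\rangle}\Big)^m\le Ee^{\lambda'\zeta^\top\Sigma\zeta/2}+Ee^{\lambda'B(\zeta)^2/6}.$$

The first term is $\det(I-\lambda'\Sigma)^{-1/2}\le e^{n\lambda'/\delta}\le C$. For the second, $B$ is $\sqrt n$-Lipschitz and is at most five times the largest absolute partial sum of $\zeta$. Doob's inequality and Gaussian concentration give $P(B>\sqrt n(10+y))\le e^{-y^2/2}$ for $y\geq0$. Since $n\lambda'/6\le(1-\delta/2)/2$, the second term is also bounded. Hence
$$Ee^{\lambda'Y}\le C,\qquad\text{and in particular}\qquad E_0(E_x\mathcal L_x)^2=E\Pi\le C.\tag{7.8}$$

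By Cauchy–Schwarz and exchangeability,
$$\big(E\,|E[x_{1t}x_{2t}\mid A]|\big)^2\le E_0\big(E_x[x_{1t}x_{2t}\mathcal L_x]\big)^2=E[\xi_{1t}\xi_{2t}\Pi]\le\frac{2E[Ye^{\lambda Y}]}{m-1}\le\frac Cm .$$
So every estimator $\hat x_t\in\{\pm1\}^m$ satisfies $E\langle\hat x_t,x_t\rangle^2\le Cm^{3/2}$, uniformly in $t$. Its error at time $t$ is $(1-|\langle\hat x_t,x_t\rangle|/m)/2$, which proves the claim. ∎

**Proof of Corollary 3.2.** For $\lambda^*>3$, combine Lemma 7.3 with Theorem 3.1(a). For $\lambda^*<3$, give each node a uniform initial label and an independent move time uniform on $[n]$, where $n$ means no move. Then $r(s,t)=1-2|s-t|/n$. The matrix $r\circ r$ is circulant with row sums $n/3+2/(3n)$, so $\Psi\to\lambda^*/3<1$. Theorem 3.1(c) applies, and $z$ is balanced with probability tending to one. ∎

### 7.5 Proof of Theorem 3.3

Write $\epsilon'=K\epsilon/(K-1)$ and $k_u=(1-\epsilon'|u|)_+$, and note that $\Gamma\asymp1/\epsilon$. Let $\eta>0$ be a small constant.

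(a) Replace each observation, independently and with a common probability, by a fresh Bernoulli$(\bar p)$ variable. This preserves (SYM) and lowers $\lambda$ by any desired factor. We may thus assume $\lambda\Gamma=1+\delta$.

Cut time into blocks of length $T=\lceil1/(\eta\epsilon)\rceil=o(n)$, so that $T\lambda=O(1)$. By Markov's inequality, at least a fraction $\eta/3$ of the blocks contain at most $(1+\eta)\epsilon mT$ moves. In such a block, for $0\le u\le1/\epsilon'$,
$$\sum_sr(s,s+u)\ge T-u-(1+\eta)\epsilon'uT\ge T(k_u-2\eta).$$
Using $r^2\ge2k_ur-k_u^2$, we obtain on this block
$$\|r\circ r\|\ge\frac1T\sum_{s,t}r(s,t)^2\ge\sum_{u\in\mathbb Z}(k_u^2-4\eta k_u)\ge(1-C\eta)\Gamma .$$
For small $\eta$ the block has $\Psi\ge1+\delta/2$. Run Algorithm I on every block and apply Theorem 3.1(a).

(b) Cut time into blocks of length $T=\lceil1/(\eta\epsilon')\rceil$, the last possibly shorter, and put $\epsilon_0=(1-2\eta)\epsilon'$. Independently for each node and block, draw a phase $\theta$ uniform on $[0,1]$ and independent uniform labels $(y_j)_{j\in\mathbb Z}$. At time $t$, give the node the label $y_{\lfloor\theta+\epsilon_0t\rfloor}$.

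The number of moves of a node has mean at most $(1-\eta)\epsilon n$ and never exceeds $C\epsilon n$. Hence $P(z\in\mathcal Z(\epsilon))\to1$.

Within a block, $r(s,t)=(1-\epsilon_0|s-t|)_+$. Bounding the norm by the row sums gives $\Psi\le(1+C\eta)\lambda\Gamma\le1-\delta/2$. Theorem 3.1(b) therefore applies to each block.

Finally, the blocks are independent. Replace $f$ by its conditional expectation given the networks in the block of $t$. This preserves $E[fg_{12,t}]$ and increases neither the degree nor $Ef^2$. So (3.1) holds for the whole sequence. ∎

### 7.6 Proof of Theorem 3.4

(a) Hold out every $H$-th network, where $H$ is a constant so large that the remaining $T$ networks have $\Psi\ge1+\delta/2$ for large $m$. From the remaining networks, and with $\delta/2$ in place of $\delta$, compute $M(k,\mathbf 1_I)$ for all $k\in\mathcal K$ and all intervals $I$ that define $\mathcal K$.

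Take the kernel of Lemma 7.2, and let $u$ be a unit eigenvector of $N=\lambda k\circ r$ with eigenvalue $\pm\mu$. Then $|u(t)|\le\lambda\sqrt T\le C/\sqrt T$, and $u$ is constant on each interval that does not straddle the change. For large $Q$, the straddling interval carries at most half of $\|u\|^2$. Hence $u^2\ge1/(2T)$ on some interval $I$ that lies on one side of the change.

For $\phi=\mathbf 1_I$ and any $s\in I$,
$$\Phi_t=r(t,s)^2\,\lambda\,\phi^\top N^{\ell-1}\phi,\qquad\lambda\,\phi^\top N^{\ell-1}\phi\ge\lambda\mu^{\ell-1}\frac{|I|^2}{2T}\ge c\mu^\ell .$$
Here we used that $\ell-1$ is even and $\mu\le C$. The factor $r(t,s)^2$ equals 1 on one side of the change and tends to $(1-2\alpha)^2<1$ on the other. By Lemma 7.1, this matrix satisfies
$$m\|M\|_F\big/\,|\langle M,G_1-G_n\rangle|=O_P(1).\tag{7.9}$$

For each of the $n'\asymp n$ held-out times, collect the numbers $\langle M,W_t\rangle/\|M\|_F$, over the boundedly many nonzero matrices $M$, into a vector. Call these vectors $Z_1,\dots,Z_{n'}$. Given the matrices, they are independent and their coordinates have variance at most $C\lambda/m$. Their mean has a single jump, and by (7.9) its norm $\mathsf j$ satisfies $1/(n'\mathsf j)=O_P(1)$.

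Let $n'\hat\tau$ maximize the norm of $S_b=\sum_{l\le b}Z_l-(b/n')\sum_{l\le n'}Z_l$ over $b$. The norm of the conditional mean of $S_b$ is a tent function of $b/n'$. Its peak is at $\tau+O(1/n)$, and its slopes are at least $cn'\mathsf j$ in absolute value. By Kolmogorov's inequality, $S_b$ is uniformly within $O_P(m^{-1/2})$ of its conditional mean. Hence $\hat\tau\to\tau$ in probability.

(b) On a compact subinterval, (7.8) gives $\mathbb P_\tau(E)^2\le C\,\mathbb P_0(E)$ for all events $E$, with one constant $C$. Choose more than $C$ points of this subinterval, with disjoint neighborhoods. If $\hat\tau$ were consistent at all of them, it would fall in each neighborhood with $\mathbb P_0$-probability at least $1/C-o(1)$. This is impossible. ∎

### 7.7 Proof of Theorem 4.1(a)

By (4.1), $D\le Cm\rho$. Hence $D/\epsilon\le Cmn$ and $\gamma\ge cm^{-1/64}$. We may take $\gamma$ smaller than any fixed constant.

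Call a window *calm* if no global change and at most $\gamma^5m$ moves occur between its time points. At most $2\gamma^{-5}\epsilon n$ windows are not calm, and all are calm if $\Delta=1$. Let $t_w$ be the first time of window $w$.

*Step 1: the pilot estimates.* Write $\|Z\|_{\infty\to1}=\max_{u,v\in\{\pm1\}^m}u^\top Zv$. Grothendieck's inequality states that $|\sum_{i,j}Z_{ij}\langle a_i,b_j\rangle|\le2\|Z\|_{\infty\to1}$ for all vectors $a_i,b_j$ of norm at most one.

Let $\bar P_w$ be the average of $P_t$ over $w$. Note that $m\gamma\Delta\rho\ge c\gamma^{-9}$. Bernstein's inequality and a union bound over $4^m$ pairs of sign vectors give, with probability at least $1-e^{-m}$,
$$\|B_w-\bar P_w\|_{\infty\to1}\le Cm^{3/2}\sqrt{\rho/(\gamma\Delta)}+m\kappa\le C\gamma^{9/2}m^2\kappa .$$
Let $\mathcal E$ be the event that this holds for all windows and that each node has at most $2\gamma m$ pilot pairs at each time. Then $P(\mathcal E^c)\le ne^{-m}+mne^{-\gamma m/3}\le\epsilon/D$. From now on we condition on the pilot sample and assume $\mathcal E$.

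Each $P_t$ lies in $\mathcal C$. Indeed, take $a_i$ to be $\sqrt\kappa$ times the indicator vector of $z_t(i)$, and $b_j=(\Lambda_t(\cdot,z_t(j))-\rho)/\sqrt\kappa$. Thus $\bar P_w\in\mathcal C$. The projection property and Grothendieck's inequality give
$$\|\tilde P_w-\bar P_w\|_F^2\le\langle B_w-\bar P_w,\tilde P_w-\bar P_w\rangle\le C\gamma^{9/2}m^2\kappa^2 .$$
If no global change separates $s$ and $t$, then $\|P_s-P_t\|_F^2\le2m\kappa^2d(z_s,z_t)$. Therefore
$$\|\tilde P_w-P_t\|_F\le\gamma^2m\kappa\qquad\text{for all calm }w\text{ and }t\in w.\tag{7.10}$$

*Step 2: segments and clusters.* If two consecutive anchors are calm, (7.10) shows that a global change or at least $\gamma^4m/2$ moves occur between their first times. Since $\epsilon n\ge1$, the number $S$ of segments satisfies
$$S\le C\gamma^{-5}\epsilon n.\tag{7.11}$$

Let $w$ be any calm window of a segment. Whether or not the anchor is calm, $\|\tilde P_{\rm anchor}-P_{t_w}\|_F\le4\gamma^2m\kappa$. Since $\mathrm{kl}(x,y)\le(x-y)^2/(c_0\rho)$ on $[\rho,\rho+\kappa]^2$, conditions (R3) and (4.1) show that rows of $P_{t_w}$ from different communities are at least $10\varrho$ apart.

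Call a node *regular* if its rows in these two matrices are within $\varrho$. At most $C\gamma^4m$ nodes are irregular. Each center chosen by the algorithm is within $2\varrho$ of an unassigned regular row. Its cluster therefore contains all regular nodes of that community and no other regular node. The procedure continues exactly until every community has been found. So there is a bijection $\pi_w$ from the communities at time $t_w$ to the clusters, with
$$d(\pi_wz_{t_w},\tilde z)\le C\gamma^4m,\qquad|\tilde\Lambda(\pi_wa,\pi_wb)-\Lambda_{t_w}(a,b)|\le C\gamma^2\kappa.\tag{7.12}$$
The second bound follows from the first and from Cauchy–Schwarz on blocks of at least $(c_0m/2)^2$ entries.

*Step 3: reference sequences.* For calm $w$, put $y_{iw}=\pi_w(z_{t_w}(i))$. On any other window, copy the value from the preceding calm window of the segment, or from the next one if none precedes it. If the segment has no calm window, use label 1.

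For consecutive calm windows $w<w'$ of one segment,
$$d(y_{\cdot w},y_{\cdot w'})\le\min\big\{C\gamma^4m,\ d(z_{t_w},z_{t_{w'}})\big\}.$$
The first bound comes from (7.12), and it implies the second unless $d(z_{t_w},z_{t_{w'}})<c_0m/2$. In that case each community retains more than $c_0m/2$ nodes. Then (7.12) forces $\pi_w=\pi_{w'}$, and the second bound holds again.

Use the first bound across global changes and the second elsewhere. The total number $J$ of switches of the reference sequences within segments satisfies
$$J\le(1+C\gamma^4)\epsilon mn.\tag{7.13}$$

Call $(i,w)$ *clean* if $w$ is calm and $i$ does not move inside $w$. The number $N_0$ of other pairs is at most $3\gamma^{-5}\epsilon mn$, and it is zero if $\Delta=1$. If $\Delta>1$, then $\Delta D\le2\gamma^{-10}$. In both cases
$$\Delta D\,N_0\le6\gamma^{-15}\epsilon mn.\tag{7.14}$$

*Step 4: exponential moments.* For $x,x',P\in[\rho,\rho+\kappa]$, let $Z$ be the log-likelihood ratio of Bernoulli$(x')$ to Bernoulli$(x)$. Then $|Z|\le C\kappa/\rho\leq C$ and $E_PZ^2\le C\kappa^2/\rho$. Taylor expansion gives
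$$E_xe^{\gamma Z}\le1-\gamma\,\mathrm{kl}(x,x')+C\gamma^2\frac{\kappa^2}\rho,\qquad E_xe^{(1-\gamma)Z}=E_{x'}e^{-\gamma Z}\le1-\gamma\,\mathrm{kl}(x',x)+C\gamma^2\frac{\kappa^2}\rho .$$
Moreover, $|E_Pe^{uZ}-E_xe^{uZ}|\le Cu|P-x|\kappa/\rho$ for $u\in[0,1]$.

Fix a node $i$, a window $w$ and a cluster $b\ne y_{iw}$. Apply these bounds with $x_j=\tilde\Lambda(y_{iw},\tilde z(j))$ and $x_j'=\tilde\Lambda(b,\tilde z(j))$.

Suppose $(i,w)$ is clean and $t\in w$. Then (7.12) gives $\sum_j|P_{ij,t}-x_j|\le C\gamma^2m\kappa$. On $[\rho,\rho+\kappa]^2$ the function $\mathrm{kl}$ is at most $C\kappa^2/\rho$ and is $C\kappa/\rho$-Lipschitz. By (R3), (7.12) and $\mathcal E$, the sums of $\mathrm{kl}(x_j,x'_j)$ and of $\mathrm{kl}(x_j',x_j)$ over the non-pilot $j$ are both at least $(1-C\gamma)D$.

Put $\xi_w=\max_{b\ne y_{iw}}\{X_{iw}(b)-X_{iw}(y_{iw})\}$. If the segment has only one cluster, then $\hat y=y$ and no bound is needed. Multiply the bounds over the independent edges and sum over $b$. Since $\gamma^2\Delta D\ge\log(2K)$, we obtain, with $D'=(1-C\gamma)D$,
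$$Ee^{u\xi_w}\le\tfrac12e^{-\gamma\Delta D'}\quad\text{for clean pairs and }u\in\{\gamma,1-\gamma\},\qquad Ee^{\gamma\xi_w}\le\tfrac12e^{C\gamma\Delta D}\quad\text{for all pairs}.\tag{7.15}$$
Let $\zeta_w=\xi_w+\Delta D'$ for clean pairs and $\zeta_w=\xi_w-C\Delta D$ otherwise. For fixed $i$ these variables are independent, and $Ee^{\gamma\zeta_w}\le1/2$.

*Step 5: runs of errors.* Fix a node and a segment. A *run* is a maximal interval $I$ of windows on which $\hat y_w\ne y_{iw}$. Let $\hat J_I$ and $J_I$ count the switches of $\hat y$ and of $y$ inside $I$ or at its boundary. No switch is counted for two runs. Replacing $\hat y$ by $y$ on $I$ cannot increase (4.2), so
$$\sum_{w\in I}\xi_w\ge\beta(\hat J_I-J_I).\tag{7.16}$$

Mark a window if it is not clean for this node, is first or last in the segment, or is adjacent to a switch of $y$. Over all nodes there are at most $N_0+2mS+2J$ marks.

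A run with no marked window has $J_I=0$ and $\hat J_I\ge2$. By (7.16) and (7.15) with $u=1-\gamma$, a given unmarked interval is a run with probability at most $e^{-L}2^{-|I|}$. The expected number of node–time pairs in such runs is therefore at most $2mne^{-L}$.

Now let $I$ contain a marked window $w_0$. Put $Z_{w_0}=\max_{I'\ni w_0}(\sum_{w\in I'}\zeta_w)_+$, where $I'$ ranges over intervals of the segment. By (7.16),
$$\Delta D'\,\#\{w\in I\text{ clean}\}\le\beta J_I+C\Delta D\,\#\{w\in I\text{ not clean}\}+Z_{w_0}.$$
Also $Ee^{\gamma Z_{w_0}}\le1+\sum_{j\ge1}j2^{-j}=3$, so $EZ_{w_0}\le2/\gamma$. Distinct runs use distinct marks.

A clean pair outside all runs is correctly classified under a permutation extending $\pi_w$. Summing over nodes and segments, and adding the leftover times and the event $\mathcal E^c$, gives
$$mn\,E\mathcal M\le 3mn\frac\epsilon D+m(\Delta-1)+E\,\mathbf 1_{\mathcal E}\Big[\Delta N_0+\frac{\beta J+C\Delta DN_0+2\gamma^{-1}(N_0+2mS+2J)}{D'}\Big].$$
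By (7.13), $\beta J/D'\le(1+C\gamma)\epsilon mnL/(2D)$. By (7.11), (7.14) and $\epsilon n\ge1$, all other terms sum to at most $C\gamma^{-15}\epsilon mn/D$. Since $\gamma^{-15}=\gamma L$, the result follows. ∎

### 7.8 Proof of Theorem 4.1(b) and (c)

Part (a) gives the upper bounds, so only the lower bounds remain. Fix a small $\eta>0$.

*Step 1: the prior.* Shrink the entries of $\Lambda^0$ continuously toward $\rho$ until the resulting matrix $\Lambda$ has $\mathcal D(z^0,\Lambda)=(1+\eta)D$. Let $a,b$ be communities with
$$\sum_j\mathrm{kl}\big(\Lambda(b,z^0(j)),\Lambda(a,z^0(j))\big)=(1+\eta)D.\tag{7.17}$$
Every term in a sum of this kind is at most $CD/m$. So there is a constant $\eta'\in(0,c_0/6]$ with the following property. Any labeling that uses the labels of $z^0$ and is within $\eta'm$ of $z^0$ satisfies (R1)–(R3), and makes the sum (7.17) at most $(1+2\eta)D$.

Cut time into $\lfloor n/T\rfloor$ blocks of length $T\le n$. Independently for each block and each node of community $a$, let the node visit $b$ throughout the block with probability $\varpi$. All other labels are those of $z^0$, and $\Lambda_t=\Lambda$ for all $t$. We will choose
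$$\varpi\le\min\Big\{\frac{\eta'}2,\ \frac{(1-\eta)\epsilon Tm}{2m_a}\Big\},\tag{7.18}$$
where $m_a$ is the size of community $a$.

Each visit uses at most two moves, and $\epsilon mn\ge m$. By Chernoff's bound, outside an event of probability at most $2ne^{-cm}$, the sequence lies in $\Theta$ and $d(z_t,z^0)\le\eta'm$ for all $t$. This probability is $o(\min(1,\epsilon/D))$.

*Step 2: removing the permutations.* Given an estimator $\hat z_t$, let $\check z_t$ be a relabeled version of it within $2\eta'm$ of $z^0$. If none exists, put $\check z_t=z^0$. When $d(z_t,z^0)\le\eta'm$,
$$d(\check z_t,z_t)\le\min_\pi d(\hat z_t,\pi z_t).$$
In the first case this holds because $d(\check z_t,z_t)\le3\eta'm$, while every $\pi z_t\ne z_t$ is at least $c_0m\ge6\eta'm$ from $z_t$. In the second case the right side is at least $\eta'm$. So it suffices to bound the Bayes risk for the ordinary Hamming loss.

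*Step 3: one visit.* Fix a node $i$ of community $a$ and a time $t$ in some block. Reveal all visit indicators except the one for this node and block. Let $\mathcal L$ be the likelihood ratio of a visit to no visit, and let $E_1$ denote expectation given a visit. The Bayes error of this two-point test gives
$$P(\check z_t(i)\ne z_t(i))\ge E_1\min\{\varpi,(1-\varpi)/\mathcal L\}\ge\varpi\,E_1\min\{1,(2\varpi\mathcal L)^{-1}\}.\tag{7.19}$$
With probability tending to one, fewer than $\eta'm$ nodes make a visit in this block. Given such indicators and a visit by $i$, the variable $\log\mathcal L$ has mean at most $(1+2\eta)TD$ and variance at most $CTD$.

For (b), take $T=\lfloor(1-3\eta)L/D\rfloor$ and $\varpi=(1-\eta)\epsilon Tm/(2m_a)$. Then $T\to\infty$, $T/n\le Le^{-L}\to0$ and $\varpi\le CLe^{-L}$, so (7.18) holds for large $m$. By Chebyshev's inequality, $\log\mathcal L\le(1-\eta/2)L$ with probability tending to one. The right side of (7.19) is thus $(1-o(1))\varpi$. Summing over $i$ and $t$, the minimax risk is at least
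$$(1-o(1))\frac{\varpi m_a}m=(1-o(1))(1-\eta)(1-3\eta)\frac{\epsilon L}{2D}.$$
Letting $\eta\to0$ proves (b).

For (c), suppose $D/\epsilon$ is bounded along a subsequence. Take $T=\lceil1/\epsilon\rceil\le n$ and $\varpi=\eta'/2$, which satisfy (7.18). Now $TD$ is bounded, so the right side of (7.19) is bounded away from zero. The blocks cover at least half of the time points. Hence the minimax risk does not tend to zero. ∎

## References

Alon, N., Yuster, R. and Zwick, U. (1995). Color-coding. *J. ACM* 42.

Banks, J., Moore, C., Neeman, J. and Netrapalli, P. (2016). Information-theoretic thresholds for community detection in sparse networks. *COLT*.

Bhattacharjee, M., Banerjee, M. and Michailidis, G. (2020). Change point estimation in a dynamic stochastic block model. *J. Mach. Learn. Res.* 21. arXiv:1812.03090.

Decelle, A., Krzakala, F., Moore, C. and Zdeborová, L. (2011). Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. *Phys. Rev. E* 84.

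Gao, C., Ma, Z., Zhang, A. Y. and Zhou, H. H. (2017). Achieving optimal misclassification proportion in stochastic block models. *J. Mach. Learn. Res.* 18.

Ghasemian, A., Zhang, P., Clauset, A., Moore, C. and Peel, L. (2016). Detectability thresholds and optimal algorithms for community structure in dynamic networks. *Phys. Rev. X* 6.

Gong, S., Huang, D. and Li, Z. (2026). Fundamental limits of community detection in contextual multi-layer stochastic block models. arXiv:2602.08173.

Guédon, O. and Vershynin, R. (2016). Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields* 165.

Holland, P. W., Laskey, K. B. and Leinhardt, S. (1983). Stochastic blockmodels: first steps. *Social Networks* 5.

Hopkins, S. B. and Steurer, D. (2017). Efficient Bayesian estimation from few samples: community detection and related problems. *FOCS*.

Keriven, N. and Vaiter, S. (2022). Sparse and smooth: improved guarantees for spectral clustering in the dynamic stochastic block model. *Electron. J. Stat.* 16.

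Khasminskii, R. and Zeitouni, O. (1996). Asymptotic filtering for finite state Markov chains. *Stochastic Process. Appl.* 63.

Lin, K. Z. and Lei, J. (2024). Dynamic clustering for heterophilic stochastic block models with time-varying node memberships. arXiv:2403.05654.

Massoulié, L. (2014). Community detection thresholds and the weak Ramanujan property. *STOC*.

Mossel, E., Neeman, J. and Sly, A. (2015). Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162.

Mossel, E., Neeman, J. and Sly, A. (2018). A proof of the block model threshold conjecture. *Combinatorica* 38.

Pensky, M. (2019). Dynamic network models and graphon estimation. *Ann. Statist.* 47.

Pensky, M. and Zhang, T. (2019). Spectral clustering in the dynamic stochastic block model. *Electron. J. Stat.* 13.

Perry, A., Wein, A. S., Bandeira, A. S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46.

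Schramm, T. and Wein, A. S. (2022). Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50.

Sohn, Y. and Wein, A. S. (2025). Sharp phase transitions in estimation with low-degree polynomials. *STOC*.

Wang, D., Yu, Y. and Rinaldo, A. (2021). Optimal change point detection and localization in sparse dynamic networks. *Ann. Statist.* 49.

Yang, X., Lin, B. and Sen, S. (2024). Fundamental limits of community detection from multi-view data: multi-layer, dynamic and partially labeled block models. arXiv:2401.08167.

Yao, Y.-C. (1988). Estimating the number of change-points via Schwarz' criterion. *Statist. Probab. Lett.* 6.

Zhang, A. Y. and Zhou, H. H. (2016). Minimax rates of community detection in stochastic block models. *Ann. Statist.* 44.
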